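\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{assu}[defn]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pp}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\tv}{{\sf t}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{$\quad\diamond$\par\smallskip}

\title{The geography of canonical double surfaces\\ with $K^2=6p_g-14$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Consider a minimal surface of general type $X$ whose canonical map $\phi$ has as its image a surface $\Si$ with $p_g(\Si)>0$. Beauville \cite{bea} proved that $\Si$ is then a canonical surface with the same geometric genus as $X$, so that $\deg\Si\ge 3p_g-7$ by Castelnuovo's inequality. Hence $K_X^2\ge 6p_g-14$ as soon as $\phi$ is not birational. This paper is about the case of equality.

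\begin{assu}\label{ass}
$X$ is a smooth minimal surface of general type with $K_X^2=6p_g-14$, whose canonical map $\phi$ is not birational and has as its image a surface $\Si$ with $p_g(\Si)>0$.
\end{assu}

In this situation $\phi$ has degree $2$; let $\iota$ be its involution. We call $X$ {\em fibred} if $X/\iota$ has a fibration of genus $3$ over $\pp^1$. Following Mendes Lopes and Pardini \cite{mp}, a fibred surface is of {\em type $I$} if the general fibre has connected preimage in $X$, and of {\em type $I\!I$} otherwise. In the second case $X$ has a genus $3$ fibration over a double cover $B$ of $\pp^1$, whose genus we denote by $g$.

The paper \cite{mp} treats irregular surfaces under two further hypotheses: $K_X$ is ample and, if $p_g=4,5,7$, the surface $\Si$ is a family of plane quartics in a $\pp^2$-bundle. It shows that surfaces of type $I$ with $q\ge2$ belong to a series constructed by Beauville, and it asks whether type $I$ occurs with $q=1$. For type $I\!I$ it proves $g\le 26$, $17$, $8$ for $q-g=0$, $1$, $2$ respectively, and it gives examples only for $g=1$ and $q-g\le1$. We know of no later improvement (cf.\ the survey \cite{survey}). The extra hypotheses do exclude something, because Schoen's surfaces satisfy assumption \ref{ass} with $p_g=5$ and $q=4$ \cite{cmr}. For other constructions of canonical double covers see \cite{cat,cpt1,cpt2,bin}.

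We drop both hypotheses and determine exactly which invariants occur.

\begin{thm}\label{geo}
There is a surface as in assumption \ref{ass} with invariants $(p_g,q)$ if and only if one of the following holds:
\begin{itemize}
\item[a)] $q=0$ and $p_g\ge4$;
\item[b)] $q=2$, $p_g\ge5$ and $p_g\equiv1\pmod 4$;
\item[c)] $p_g=3q+3$ and $1\le q\le 14$;
\item[d)] $p_g=3q-1$, $2\le q\le10$ and $q\ne3$;
\item[e)] $(p_g,q)=(5,4)$, $(7,4)$ or $(13,6)$.
\end{itemize}
\end{thm}

The irregular cases come from a structure theorem, whose part ii) answers the question of \cite{mp} in the negative.

\begin{thm}\label{str}
Let $X$ be an irregular surface as in assumption \ref{ass}.
\begin{itemize}
\item[i)] If $p_g\ge6$, then $X$ is fibred. If $p_g\le5$, then $(p_g,q)=(5,2)$ or $(5,4)$.
\item[ii)] If $X$ is of type $I$, then $q=2$, $p_g=4n-3$, and $X$ is birational to a divisor of $|2\Theta\boxtimes\OO(n)|$ on $A\times\pp^1$, where $(A,\Theta)$ is an abelian surface with an irreducible principal polarization.
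\item[iii)] If $X$ is of type $I\!I$ and $r=q-g$, then $p_g=3g+3-r$ and one of the following holds:
$$r=0,\ \ 1\le g\le14;\qquad r=1,\ \ 1\le g\le 9,\ g\ne2;\qquad r=2,\ \ g\in\{2,4\}.$$
All these $24$ possibilities occur.
\end{itemize}
\end{thm}

We do not classify the regular surfaces or those with $(p_g,q)=(5,4)$, and we do not claim that $K_X$ is ample in all our examples.

Most of the work goes into the existence of surfaces of type $I\!I$. We obtain them from rational curves in the moduli space of principally polarized abelian threefolds, with $B$ branched where the curve crosses the hyperelliptic divisor.

Section \ref{not} lists the results we quote, and section \ref{setup} contains the basic properties of $X$. The examples are in section \ref{ex}. Types $I$ and $I\!I$ are studied in sections \ref{sI} and \ref{sII}. Section \ref{exc} deals with the remaining surfaces and completes the proofs. The example with $g=13$ is in section \ref{app}.

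\section{Notation and conventions}\label{not}

We work over $\C$. On a projective bundle $T$ is the tautological class, and $L$ is a fibre when the base is $\pp^1$. For a relatively minimal fibration $f:Y\to B$ of genus $\gamma\ge2$ over a curve of genus $b$ we set
$$K_f^2=K_Y^2-8(b-1)(\gamma-1),\qquad\chi_f=\deg f_*\omega_{Y/B}=\chi(\OO_Y)-(b-1)(\gamma-1).$$
If $f$ is semistable, its fibres have $12\chi_f-K_f^2$ nodes in all.

For a vector $v$ of a symplectic lattice, $\tv_v$ is the transvection $x\mapsto x+\langle x,v\rangle v$. Signs are chosen so that a node $xy=t^m$, said to have {\em thickness} $m$, has monodromy $\tv_v^m$, where $v$ is the vanishing cycle. The {\em Hodge bundle} of a family of abelian varieties with unipotent local monodromies is the bundle of invariant $1$-forms of its semiabelian extension; it is invariant under isogeny. The {\em degree} of an elliptic curve in a principally polarized abelian variety is its intersection number with the theta divisor. It equals $1$ exactly when the curve is a direct factor, and this never happens in the Jacobian of a smooth curve of genus $\ge2$.

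We shall use the following results.

\smallskip
\noindent{\bf (A)} \cite[Thm.~1.5]{ak} Let $S$ be a minimal surface with birational canonical map and $K_S^2=3p_g-7$. Then $q(S)=0$ and the canonical image is the canonical model. If $p_g\ge6$, it is the birational image under $|T|$ of one of the following:
\begin{itemize}
\item a divisor of $|4T-(p_g-5)L|$ on $\pp(\OO(a)\oplus\OO(b)\oplus\OO(c))\to\pp^1$, where $0\le a\le b\le c$ and $a+b+c=p_g-3$;
\item a divisor of $|3T+H|$ on $\pp(\OO\oplus\OO(2))\to\pp^2$, where $H$ is the pull-back of a line. Here $p_g=7$; we call this the {\em Veronese case}.
\end{itemize}

\noindent{\bf (B)} The bundle $f_*\omega_{Y/B}$ is nef \cite{fu}, and $K_f^2\ge(4-4/\gamma)\chi_f$ \cite{xi}. If the general fibre is not hyperelliptic, then $K_f^2\ge\frac{24}7\chi_f$ for $\gamma=4$ and $K_f^2\ge\frac{40}{11}\chi_f$ for $\gamma=5$ \cite{ko}.

\smallskip
\noindent{\bf (C)} A minimal irregular surface of general type has $K^2\ge2p_g$ \cite{de}. If its Albanese image is a surface, then $K^2\ge4\chi$ \cite{pa}, and equality forces $q=2$ \cite{bps,lz}.

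\smallskip
\noindent{\bf (D)} \cite{ig,lrz} The product $\chi_{18}$ of the $36$ even theta constants of genus $3$ is a modular form of weight $18$. It vanishes exactly at hyperelliptic Jacobians and at products, and it has order $2$ along the boundary divisor $\Delta_0$ of $\overline{\cal M}_3$. At a hyperelliptic Jacobian exactly one even theta constant vanishes and, by the heat equation, $d\chi_{18}\in\Sym^2H^0(\omega)$ is the equation of the canonical conic; so it has rank $3$. A principally polarized abelian threefold with $\chi_{18}\ne0$ over a field $k$ of characteristic $0$ is the quadratic twist by $\sqrt{\chi_{18}}$ of the Jacobian of a plane quartic over $k$ (for a suitable normalization of $\chi_{18}$ by a constant).

\smallskip
\noindent{\bf (E)} \cite{re} Let $\tilde C\to C$ be a connected \'etale double cover of a curve of genus $\gamma$ with a map $C\to\pp^1$ of degree $3$. The eight liftings to $\tilde C$ of a general fibre form four conjugate pairs. These pairs define a connected $4$-sheeted cover of $\pp^1$, of genus $\gamma-1$, and $\tilde C$ is the curve of unordered pairs of points in its fibres.

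\section{The set-up}\label{setup}

Except in sections \ref{ex} and \ref{app}, $X$ satisfies assumption \ref{ass}. Note that $p_g\ge4$.

\begin{prop}\label{basic}
The system $|K_X|$ is free and $\deg\phi=2$. The fixed locus of $\iota$ consists of $\nu=4(1+p_g+q)$ points. The minimal resolution $S$ of $X/\iota$ is minimal, with $K_S^2=3p_g-7$, $q(S)=0$ and canonical model $\Si$. Moreover
\begin{equation}\label{b2}
4q\le p_g+11.
\end{equation}
\end{prop}
\proof The first assertions are proved as in \cite[\S2]{mp}. If $|K_X|=|M|+Z$, then
$$6p_g-14=K_XZ+MZ+M^2\ge(\deg\phi)(3p_g-7).$$
So $\deg\phi=2$, $|M|$ is free and $K_XZ=Z^2=0$, whence $Z=0$. All $2$-forms are $\iota$-invariant, so $\det d\iota=1$ at each fixed point, and the fixed points are isolated. The holomorphic Lefschetz formula gives $\nu$, and (A) applies to $S$.

In particular $\iota=-1$ on $H^1(X)$. Let $b^-$ be the dimension of the anti-invariant part of $H^2(X,\C)$. The topological Lefschetz formula reads $\nu=c_2(X)+8q-2b^-$, while $c_2(X)=6p_g-12q+26$. Thus $b^-=p_g+11-4q$. \qed

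\begin{lem}\label{crep}
Let $Z\to\Si$ be a birational morphism from an integral projective Gorenstein surface, such that $\omega_\Si$ pulls back to $\omega_Z$. Then $Z$ has only rational double points and $S$ is its minimal resolution.
\end{lem}
\proof On the minimal resolution of the normalization of $Z$, the canonical class is the pull-back of $\omega_Z$ minus an effective divisor. It is also the pull-back of $\omega_\Si$ plus an effective divisor. So both divisors vanish. \qed

\begin{prop}\label{model}
Assume that $X$ is fibred. Let $p:S\to\pp^1$ be the genus $3$ fibration and $V=p_*\omega_S$. Then $S$ is the minimal resolution of a divisor $\Si'\in|4T-(p_g-5)L|$ on $\pp(V)$ with only rational double points. The normalization $X'$ of $\Si'$ in $\C(X)$ has only rational double points, and $X'\to\Si'$ is branched only at singular points of $\Si'$.
\end{prop}
\proof Since $q(S)=0$, we have $\deg V=p_g-3$. Since $|K_S|$ is free and birational, $S$ maps birationally onto a divisor $\Si'\equiv4T-kL$, and $3p_g-7=T^2\Si'=4(p_g-3)-k$. So $k=p_g-5$, $\omega_{\Si'}=\OO(T)$, and lemma \ref{crep} applies. The map $S\to\Si'$ contracts the $\nu$ exceptional curves of $S\to X/\iota$. Hence $X\to X'\to\Si'$ is the Stein factorization of a crepant morphism. \qed

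We denote by $\Phi$ the quartic form that defines $\Si'$.

\begin{prop}\label{fib}
If $p_g\ge6$ and we are not in the Veronese case, then $X$ is fibred.
\end{prop}
\proof By (A) and lemma \ref{crep}, $S$ has a genus $3$ fibration. We have $b>0$, since otherwise every divisor of $|4T-(p_g-5)L|$ would contain $\pp(\OO^2)$. So $|T|$ contracts at most one curve, which is a section. Therefore the sum of the $\nu$ exceptional curves has degree $\le1$ on a fibre. This degree is even, because the sum is the branch divisor of a double cover. So it is $0$. \qed

\section{The examples}\label{ex}

\noindent{\bf 1. Regular surfaces with any $p_g\ge4$.}

We replace $A\times\pp^1$ in Beauville's construction by a Calabi--Yau threefold fibred in Jacobians; this threefold was studied in \cite{sa}.

Let $Y\to\pp^1$ be the genus $2$ fibration given by a general pencil of plane quartics with a fixed node. Its fibre is $F=4h-2e_0-e_1-\dots-e_{12}$ and $K_Y^2=-4$. Every fibre is irreducible with at most one node. Hence the relative compactified Jacobian $\pi:{\cal A}\to\pp^1$ of degree $1$ is smooth. As $p_g(Y)=q(Y)=0$, its Hodge bundle is $\OO(1)^2$; so $K_{\cal A}=0$ and $h^1(\OO_{\cal A})=0$. The Abel map identifies $Y$ with the relative theta divisor $\Theta$. The classes
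\begin{gather*}
Z_0=e_1+e_2,\qquad Z_1=h-e_1-e_2,\qquad Z_2=3h-e_0-\dots-e_8,\\
Z_3=4h-e_0-2e_1-e_2-\dots-e_{11}
\end{gather*}
satisfy $Z_jF=2$ and $Z_j^2=K_YZ_j=j-2$. They are effective by Riemann--Roch.

Fix $j$ and $n\ge1$, with $(j,n)\ne(0,1)$. Let $\iota$ be the involution ${\cal I}\mapsto{\cal I}^\vee(Z_j)$ of $\cal A$, and put
$$\Theta'=\iota\Theta,\qquad M=\Theta+\Theta'+\pi^*\OO(n).$$
Looking at the general fibre we get $\Theta'|_\Theta\equiv Z_j+mF$, and the symmetry $\Theta^2\Theta'=\Theta\Theta'^2$ gives $m=0$. Since $\pi_*\OO(\Theta')=\OO$ and $R^1\pi_*\OO(\Theta')=0$, there is an exact sequence
$$0\to\OO(n)\to\pi_*M\to\pi_*\OO_Y(K_Y+Z_j+nF)\to0 .$$

A divisor $D\in|Z_j+(n-1)F|$ consists of fibres and of a bisection. The bisection is reduced, because $D(e_2-e_{12})$ is odd. As $p_a(D)=j+3n-4\ge0$, $D$ is not a pair of disjoint sections, so it is $1$-connected and $H^1(K_Y+D)=0$. It follows that $\pi_*M$ is globally generated, with
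$$h^0(M)=n+1+p_a(Z_j+nF)=j+4n>4 .$$
On each fibre $M$ is a translate of $2\Theta$, which is free \cite[Thm.~5]{es}. Thus $|M|$ is free. The tautological map of $\pp(\pi_*M)$ is birational, so the map given by $|M|$ is birationally the quotient by $\iota$.

A general $X\in|M|$ is smooth, $K_X=M|_X$ is nef and big, $q(X)=0$ and $p_g=j+4n-1$. Moreover
$$K_X^2=M^3=-8+6(j-2)+24n=6p_g-14 .$$
The $3$-form of $\cal A$ is $\iota$-invariant, hence so are all $2$-forms of $X$, which are residues. So $X$ satisfies assumption \ref{ass}, and every $p_g\ge4$ is obtained.

\bigskip
\noindent{\bf 2. A criterion for the existence of surfaces of type $I\!I$.}

We say that a monodromy transformation {\em has a factorization of length $k$} if it equals $\tv_{v_1}\cdots\tv_{v_k}$, with the $v_i$ nonzero, integral and pairwise orthogonal. Repetitions are allowed. The product depends only on $\sum v_i\otimes v_i$.

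\begin{lem}\label{nodes}
Consider a semistable fibre of a genus $3$ fibration on a smooth surface. If its monodromy has a factorization of length $k$, then the fibre has at least $k$ nodes and $\chi_{18}$ vanishes there to order at least $2k$.
\end{lem}
\proof The dual graph has first Betti number $n\le3$, so it is planar. The vanishing cycles $e$ of the non-separating nodes span a primitive sublattice. Sending an edge to the difference of the two adjacent faces identifies this sublattice with the root lattice $A_n$, and the $e$ with roots. We have $\sum e\otimes e=\sum v_i\otimes v_i$, so $v_i\in A_n$. Evaluating the quadratic form of $A_n$ on both sides shows that there are at least $k$ non-separating nodes. Now apply (D). \qed

\begin{prop}\label{crit}
Let $J$ be a principally polarized abelian threefold over $\C(\pp^1)$. Assume that:
\begin{itemize}
\item[i)] the monodromy at each $t\in\pp^1$ has a factorization of length $\delta_t\ge0$;
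\item[ii)] the Hodge bundle is $\EE=\OO(1)^{3-r}\oplus\OO^r$, with $r\le2$;
\item[iii)] $\ord_t\chi_{18}\le2\delta_t+1$ for all $t$.
\end{itemize}
Set $\delta=\sum\delta_t$ and $g=26-9r-\delta$. If $g\ge1$, there is a surface of type $I\!I$ with base of genus $g$, $p_g=3g+3-r$ and $q=g+r$.
\end{prop}
\proof Let $\beta:B\to\pp^1$ be defined by $\sqrt{\chi_{18}}$, and let $C$ be the quartic over $\C(\pp^1)$ given by (D). Over $B$ its Jacobian becomes $J$, so its relatively minimal model $f:X\to B$ is semistable. By lemma \ref{nodes}, $\ord_t\chi_{18}\ge2\delta_t$. So $B$ has $18(3-r)-2\delta=2g+2$ branch points, and $f$ has at least $2\delta$ nodes.

We have $f_*\omega_{X/B}=\beta^*\EE$. Because of the twist, the Galois involution $\iota$ of $X$ acts on $\EE$ as $-1$. Hence
$$H^0(K_X)=H^0(\EE(g-1))\oplus H^0(\EE(-2)),$$
where the first summand is invariant and the second is zero. This gives $p_g$, and $q=g+h^0(\beta^*\EE^\vee)=g+r$.

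The bundle $\EE(g-1)$ is globally generated of positive degree and $C$ is not hyperelliptic. So the canonical map of $X/\iota$ is birational. Thus $X$ is minimal of general type and $K_X^2\ge6p_g-14$. On the other hand
$$K_X^2\le 24(3-r)-2\delta+16(g-1)=6p_g-14.\quad\diamond$$

To check iii) we need the order of $\chi_{18}$ at the simplest degenerations. Suppose that the monodromy is $\tv_v$, with $v$ primitive. The period matrix then has the form $\left(\begin{smallmatrix}\tau'&b\\{}^tb&\tau_3\end{smallmatrix}\right)$, where $\tau'$ and $b$ are holomorphic and $s=e^{2\pi i\tau_3}$ is a local parameter. At $s=0$ we get a principally polarized surface $A_0$ with lattice $v^\perp/\Z v$, and a point $b\in A_0$. This point is the {\em extension class}, attached to any $v^*$ with $\langle v^*,v\rangle=1$.

\begin{lem}\label{cusp}
i) If $A_0$ is the Jacobian of a smooth curve $C_2$ and $b$ is not of the form $2x-K_{C_2}$ with $x\in C_2$, then $\ord\chi_{18}=2$.

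ii) If $A_0$ is a product and both components of $b$ are nonzero, then $\ord\chi_{18}=3$.
\end{lem}
\proof Sixteen even theta constants have leading term $2s^{1/8}\theta_m(\tau',b/2)$ up to a unit, where $m$ runs over all characteristics of genus $2$. In both cases these terms are nonzero. The other twenty are
$$\theta_m(\tau',0)\pm2s^{1/2}\theta_m(\tau',b)+O(s^2),\qquad m\ \mbox{even}.$$
In case i) they are units. In case ii) exactly two of them vanish at $s=0$, each to order $1/2$. \qed

\bigskip
\noindent{\bf 3. Gluing an elliptic curve to a genus $2$ fibration.}

This is the usual gluing along torsion (cf.\ \cite{fk}, and \cite{ba} for $d=2$). Take a family of stable curves $C_t$ of genus $2$ over $\pp^1$, with Hodge bundle $\OO(1)^2$ and with simple very general Jacobian. Let $\xi$ be a point of order $d\ge2$ on the Jacobian of the generic fibre. Counted with thickness, the numbers $n_0$ and $n_1$ of non-separating and separating nodes satisfy Mumford's relation
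\begin{equation}\label{mum}
n_0+2n_1=20 .
\end{equation}
The lattice $\La=\{v\in H_1(C_t,\Z):\langle v,\xi\rangle\in\Z\}$ defines an abelian surface $A_t$ with a polarization of type $(1,d)$. We require that each singular fibre has a single node, and that:
\begin{itemize}
\item[(G1)] if the node separates, both components of the limit of $\xi$ are nonzero;
\item[(G2)] otherwise the monodromy is $\tv_v$, with $v$ primitive in $\La$.
\end{itemize}
Let $\delta_A$ be the number of fibres of the second kind. The monodromy fixes $\xi$, so (G2) always holds for a node of thickness $1$. If $d=2$ or $6$, it also holds for a node of thickness $4$ whose vanishing cycle $v'$ is not in $\La$, with $v=2v'$.

The monodromy group is generated by the $\tv_v$, so it acts trivially on $\La^*/\La\cong(\Z/d)^2$. Given an elliptic curve $E$ with a level $d$ structure, we can therefore glue $\La$ to $H_1(E,\Z)$, taken with $d$ times its intersection form. The result is a unimodular lattice $\tilde\La$. It defines a principally polarized threefold $J(t,E)$, isogenous to $A_t\times E$, in which $E$ has degree $d$. The local monodromies in $t$ are still the $\tv_v$. If $E$ acquires a fibre of type $I_d$ with vanishing cycle $e$, the monodromy is $\tv_e$.

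By (G1), $A_t$ contains no elliptic curve of degree $1$, since such a curve would be a factor of $J(C_t)$ orthogonal to $\xi$. So $J(t,E)$ can be a product only if $E$ is isogenous to a curve in $A_t$. Hence:
\begin{itemize}
\item[$(*)$] products occur only on countably many subsets of codimension $\ge2$ in the space of pairs $(t,E)$.
\end{itemize}

Finally, at a fibre as in (G2) write $\langle v,\La\rangle=m\Z$; then $m$ divides $d$. The surface $A_0$ contains the elliptic curve $E'$ with lattice $(v^\perp\cap\La)/\Z v$, which has degree $d/m$.
\begin{itemize}
\item If $m<d$, then $A_0$ is a Jacobian for general $E$. If $m=1$ we can take $v^*\in\La$, so that $b$ lies in $E'$ and is independent of $E$.
\item If $m=d$, then $\La=\La_1\oplus\langle v,x\rangle$ with $\La_1$ unimodular and $\langle x,v\rangle=d$. The lattice $\tilde\La$ is obtained by adding $(v+f_1)/d$ and $v^*=(x+f_2)/d$, for a basis $f_1,f_2$ of $H_1(E,\Z)$. So $A_0=E'\times E/\langle f_1/d\rangle$, and the second component of $b$ is $f_2/d\neq0$.
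\end{itemize}

\bigskip
\noindent{\bf 4. The case $d=2$: $r=0$ with $g\le12$, $g\ne11$; $r=1$ with $g\le9$, $g\ne2,8$; $r=g=2$.}

On $\pp^1_u\times\pp^1_t$ consider $y^2=\sigma PR$, where $\sigma$, $P$, $R$ have bidegrees $(0,i)$, $(2,j)$, $(4,2+i-j)$. Let $\xi$ be the difference of the two Weierstrass points given by $P$. We ask for the following properties:
\begin{itemize}
\item $\sigma$ is reduced, and the curve $PR=0$ has two ordinary triple points, with no vertical tangent, on each fibre $\sigma=0$;
\item its other singularities are $2-i+j$ simple tangencies of $P$ and $R$;
\item on each of the other fibres, $PR$ has at worst one double root;
\item the very general fibre has simple Jacobian.
\end{itemize}
The substitution $u=tu'$ at the triple points shows that each fibre $\sigma=0$ has a stable model with one separating node, of thickness $1$. There (G1) holds, because each triple point carries one root of $P$. The Hodge bundle is spanned by $\sigma\,du/y$ and $\sigma u\,du/y$, so it is $\OO(1)^2$. A tangency gives a node of thickness $4$ with $v'\notin\La$. By (\ref{mum}),
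$$\delta_A=20-2i-3(2-i+j)=14+i-3j .$$

\begin{lem}\label{seven}
Such families exist in the following cases:
$$\begin{array}{c|ccccccc}(i,j)&(2,0)&(0,0)&(2,1)&(1,1)&(0,1)&(2,2)&(0,2)\\ \hline
\delta_A&16&14&13&12&11&10&8\end{array}$$
\end{lem}
\proof Let $j\le1$, and take $P$ and $\sigma$ general. The bundle $\OO_P(4,2-i-j)$ has even degree $\ge0$ on each component of $P$, and these components are rational. Let $\rho$ be a general square among its sections; it has $2-i+j$ double zeros. Take $R$ general among the sections of the ideal $(P,\sigma)^2$ with $R|_P=\sigma^2\rho$.

The kernel of the restriction to $P$ is an extension of $P^2\OO_{\sigma=0}$ by $\sigma P\,\OO(2,2-2j)$, and neither sheaf has $H^1$. So $R$ exists. At the points $P=\sigma=0$ its coefficients of $P^2$ and $\sigma P$ are arbitrary, so the triple points are ordinary.

On a fibre with $\sigma\ne0$, the quartic $R$ moves by $P$ times an arbitrary quadric. Suppose that $P$ has distinct roots on this fibre and that $\rho$ does not vanish at them. Then a triple root or two double roots of $R$ impose two conditions. On the finitely many other fibres the general $R$ has simple roots. Together with Bertini's theorem, this gives the second and third properties. As $\rho$ varies, the sextic on a given fibre is general, and this gives the last one.

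For $(i,j)=(0,2)$ take $P=p_0+tp_1+t^2p_2$ general and $R=p_1^2-4p_0p_2$, the product of the four horizontal tangents. The fibre $t=0$ is a general curve. It is singular only if $p_0$ is a square or shares a root with $p_1$, and it is worse than one-nodal only in codimension $2$. By homogeneity the same holds for every $t$.

For $(i,j)=(2,2)$ fix distinct $s_1,s_2\in\C^*$. Take $P=p_0+tp_1+t^2p_2$ general subject to $P(s_k)=l_k^2$, with $l_1,l_2$ general linear forms. Let $\sigma$ vanish at $0$ and $\infty$, and set $R=R_1R_2$ with $R_k=p_0-s_ktp_2$. Then
$$(t-s_k)R_k=t\,l_k^2-s_kP .$$
So $R_k$ meets $P$ transversally at the four points $P=\sigma=0$, and is tangent to it at one more point. The curves $R_1$ and $R_2$ meet only at those four points, transversally. For fixed $t\ne0,\infty,s_1,s_2$ the triple $(P(t),l_1,l_2)$ is arbitrary, so the fibre is general. The discriminants of $P(t)$, $R_1(t)$, $R_2(t)$ and the resultants of $P(t)$ with $l_1$, $l_2$ are pairwise coprime polynomials in this triple, so two of them vanish only in codimension $2$. At $t=s_k$ the only multiple root is that of $l_k^2$. \qed

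For each of these families, regard $\chi_{18}$ as a section of a line bundle on $\pp^1_t\times X(2)$. It has weight $18$, hence degree $9$ on the modular curve $X(2)$. We determine its divisor.

{\em The interior.} The threefold $J(t,E)$ has an involution equal to $1$ on $E$ and to $-1$ on $A_t$. At a hyperelliptic Jacobian this involution preserves the conic $d\chi_{18}$. The conic has rank $3$, so it is block diagonal, and the derivative of $\chi_{18}$ in the direction of $X(2)$ is nonzero. By $(*)$, the interior part $\cal H$ of the divisor is reduced and contains no fibre $\{t\}\times X(2)$.

{\em The cusps of $X(2)$.} Here $A_0$ is the quotient of $A_t$ by a point of order $2$, so it is a Jacobian for general $t$. The class $b$ has order $2$, so it is a difference of Weierstrass points. The order of $\chi_{18}$ is $2$, by lemma \ref{cusp}. Hence $\cal H$ has degree $9-6=3$ over $\pp^1_t$.

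{\em Fibres with $m=1$.} The point $b\in E'$ is nonzero, because it maps to the extension class of the irreducible nodal curve $C_t$. The curve $C_2$ is a double cover of $E'$, and $E'\subset A_0$ consists of the classes $x+x'-K_{C_2}$, with $x+x'$ a fibre. The two branch points are opposite in $E'$ and move with $E$, while $b$ is fixed. So for general $E$ the order is $2$.

{\em Fibres with $m=2$.} The extension class of $C_t$ is a multiple of the first component of $b$, since $H_1(C_t,\Z)\subset\La_1\oplus\frac12\langle v,x\rangle$. So this component is nonzero, and the order is $3$.

\smallskip
We now apply proposition \ref{crit} to curves in $\pp^1\times X(2)$. Recall that a map $\pp^1\to X(2)$ of degree $2$, unramified over the cusps, comes from an elliptic surface $y^2=x(x-c_1)(x-c_2)$ with $c_1,c_2$ binary quadrics. This surface has six fibres $I_2$ and Hodge bundle $\OO(1)$. The following curves, taken general, are transversal to the support of the divisor of $\chi_{18}$.
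\begin{itemize}
\item $\pp^1\times\{E\}$ gives $r=1$ and $g=17-\delta_A=1,3,4,5,6,7,9$.
\item A double cover of $\{t\}\times X(2)$ gives $r=2$, $\delta=6$ and $g=2$.
\item The graph of a map of degree $2$ gives $r=0$ and $g=20-\delta_A=4,6,7,8,9,10,12$.
\end{itemize}

For each fibre with $m=2$ there is one cusp of $X(2)$ whose vanishing cycle $e$ satisfies $v_\pm=(v\pm e)/2\in\tilde\La$. Call the resulting point of $\pp^1\times X(2)$ {\em special}. Along a graph passing through it with general tangent, the monodromy is $\tv_v\tv_e=\tv_{v_+}^2\tv_{v_-}^2$, so we may take $\delta_t=4$. The order of $\chi_{18}$ there is at most $3+2+3=8$, since $\cal H$ has multiplicity at most $3$.

The family $(0,0)$ has two special points, given by the tangencies. The family $(2,1)$ has three: the tangency, and the two fibres on which $P$ has a double root. These three do not all lie over the same cusp, because $v/2\in H_1(C_t,\Z)$ only for the first. So in both cases the linear system of graphs through $k$ of these points has exactly those $k$ reduced points as base scheme. By Bertini's theorem its general member satisfies proposition \ref{crit}, with $g=20-\delta_A-2k$. This gives $r=0$ with $g=2$, and with $g=5,3,1$.

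\bigskip
\noindent{\bf 5. The case $d=6$: $r=1$, $g=8$.}

This example is suggested by a theorem of Gross and Popescu \cite{gp}: the moduli space of $(1,6)$-polarized abelian surfaces with level structure is birational to a quadric, whose lines give Calabi--Yau threefolds. We need to know the degenerate fibres, so we give a direct construction.

Let ${\cal Q}\subset\pp^4$ be the smooth quadric $\alpha^2-ks-3k^2=\beta\epsilon$. Put
\begin{gather*}
P=w^2+sw+\alpha^2,\qquad\rho=2kP(k)-\beta^3,\\
G=\rho+(w-3k)P,\qquad H=2kP-\rho,\\
R=8k^3P^2+\rho(w^2-6kw-3k^2)P+2\rho^2w .
\end{gather*}
Then $\rho G^2+H^3=PR$. With $x=w-k$, one has on $\cal Q$
$$G=x^3+sx^2+\beta\epsilon x-\beta^3,\qquad H=2kx^2+2k(s+2k)x+\beta^3 .$$
Give $w$ and $y$ the weights $1$ and $6$, and consider over $\cal Q$ the genus $2$ curves
$$y^2=\rho PR=(\rho G)^2+\rho H^3 .$$
The factor $P$ defines a point $\xi_2$ of order $2$. The divisor $\{H=0,\ y=\rho G\}-K$ defines a point $\xi_3$ of order $3$. We take $\xi=\xi_2+\xi_3$.

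The family dominates ${\cal M}_2$. Indeed, set $k=1$; then $s$, $\alpha^2$, $\rho$ are independent parameters. The curve and $\xi$ determine the binary forms $P,G,H$ up to scalars. The point $w=\infty$ is the root of one of the two squares in the pencil $\langle P,H\rangle$. Division of $G$ by $P$ then locates $w=3$, and $G+H=(w-1)P$ locates $w=1$. So the three parameters are determined up to finitely many choices.

Here is the fibre over the general point of each prime divisor of $\cal Q$.

\smallskip
a) $\rho=0$. Near a root $w_0$ of $P$ put $P=\rho z$. The equation becomes
$$y^2=\rho^4z\,\big(8k^3z^2+(w_0^2-6kw_0-3k^2)z+2w_0\big)+O(\rho^5).$$
As in example 4, we get a separating node of thickness $1$, and both components of $\xi_2$ are nonzero.

b) $\beta=0$. Normalize $2k=1$. Then $\rho=s+1$ and
$$PR=x^3\big((s+1)x(x+s)^2+(x+s+1)^3\big).$$
The cubic factor has distinct nonzero roots, as one sees at $s=0$. For $x=\beta^2z$ we find
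$$PR=\beta^6\big(\rho(\epsilon z-1)^2+(s+1)^3z^3\big)+O(\beta^7).$$
So again there is a separating node of thickness $1$. The roots of $H$ tend to $x=-s-1$ and to $z=0$, one on each component and away from the node. Hence both components of $\xi_3$ are nonzero.

c) $\alpha=0$. Both $P$ and $R$ have simple roots; this can be checked for $k=0$, where $R=\rho w(wP+2\rho)$. They share the single root $w=0$, and their resultant is $4\rho^4\alpha^2$. So there is a node of thickness $4$, with $v'\notin\La$.

d) On any other divisor $P$ and $R$ are coprime, and $R$ has no triple root. For $k=0$ this follows from the formula in c). For $k=1$ the roots of $R$ are the intersections of the parabola $z=P/\rho$ with the irreducible cubic $8z^2+(w^2-6w-3)z+2w=0$. The only singular point of the cubic is $(1,\frac12)$, and it lies on the parabola only if $\beta=0$. The osculating parabolas depend on one parameter, and a multiple root at $w=\infty$ imposes two conditions. So the fibre has at worst non-separating nodes.

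\smallskip
Thus we have a family of stable curves outside a subset of codimension $2$, which we discard. By a) and b), the forms $\rho\beta\,dx/y$ and $\rho x\,dx/y$ are a basis of the Hodge bundle $\EE_2$. They have weight $-1$, so $\EE_2=\OO(1)^2$.

On a general line $n_1=3+1$, hence $n_0=12$ by (\ref{mum}). Let $D$ be the reduced divisor of fibres with a non-separating node. By c), $\deg D\le9$. The determinant of the Kodaira--Spencer map $T_{\cal Q}(-\log D)\to\Sym^2\EE_2^\vee$ is a nonzero section of $\OO_{\cal Q}(\deg D-9)$. So $\deg D=9$ and this map is an isomorphism. In particular, over a general line the eight remaining nodes have thickness $1$ and lie in distinct fibres. Therefore (G1) and (G2) hold, with $\delta_A=9$.

It also follows that the period map of $(A_t,E)$ is a local isomorphism. A conic of rank $3$ cannot have both diagonal blocks, of sizes $2$ and $1$, equal to zero. So by (D) and $(*)$ the divisor of $\chi_{18}$ is reduced away from $D$.

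Along $D$ the class $b$ moves in a translate of $E'$ while $A_0$ stays fixed, again because the Kodaira--Spencer map is an isomorphism. If $m<6$, this translate is not contained in the irreducible curve $\{2x-K_{C_2}\}$, which generates $A_0$. If $m=6$, both components of $b$ are generically nonzero. So the order of $\chi_{18}$ along each component of $D$ is at most $3$.

Now fix a general $E$ and a general line in $\cal Q$. By Kleiman's transversality theorem, proposition \ref{crit} applies with $r=1$ and $g=17-9=8$.

\bigskip
\noindent{\bf 6. Three elliptic curves: $r=0$ with $g=11,13,14$; $r=2$ with $g=4$.}

For $j=1,2,3$ let $E_j$ be the elliptic curve with periods $a_j=1$ and $b_j=\tau_j$. Let $J_d$ be the quotient of $\C^3$ by the lattice $\tilde\La$ generated by the vectors
$$a_j,\qquad b_j,\qquad (a_j-a_k)/d,\qquad (b_1+b_2+b_3)/d .$$
Then $d$ times the product polarization descends to a principal polarization of $J_d$, with theta function
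\begin{equation}\label{theta}
\sum_{m\in M}\exp\Big(\frac{\pi i}d\sum\tau_jm_j^2+2\pi i\sum m_jz_j\Big),
\end{equation}
where $M=\{m\in\Z^3:m_1\equiv m_2\equiv m_3\bmod d\}$. The case $d=4$ gives $g=13$ and is treated in section \ref{app}. Here we take $d=3$.

We get a family over $X(3)^3$, isogenous to the product of three Hesse pencils $x_0^3+x_1^3+x_2^3=3\mu_jx_0x_1x_2$. Each pencil has Hodge bundle $\OO(1)$ and four fibres $I_3$, at $\mu_j^3=1$ and $\mu_j=\infty$. Each of these fibres contributes one transvection.

The function (\ref{theta}) is $\sum_{k}x_k(z_1)x_k(z_2)x_k(z_3)$, where the $x_k$ are the theta functions that give the Hesse embeddings. The isogeny has odd degree. So the theta constants of $J_3$ are, up to units, the values of this function at the $2$-torsion points of $E_1\times E_2\times E_3$. On $E_j$ these points are $(0,1,-1)$ and the three points $(\zeta_j,1,1)$ with $\zeta_j^3-3\mu_j\zeta_j+2=0$. We find the value $0$ for the $28$ odd characteristics, the value $2$ nine times, and the $27$ values $\zeta_1\zeta_2\zeta_3+2$. Hence in the interior $\chi_{18}$ has the same divisor as
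$$\Pi(\mu_1,\mu_2,\mu_3)=\prod(\zeta_1\zeta_2\zeta_3+2).$$

The polynomial $\Pi$ has degree $9$ in each variable. Its roots in $\mu_1$ are the numbers $(4-y^3)/3y^2$, with $y=\zeta_2\zeta_3$. Its zero set is irreducible, being the image of the surface $\zeta_1\zeta_2\zeta_3=-2$, and $\Pi(\mu_1,1,1)$ has the simple root $-5/4$. So $\Pi$ is irreducible.

The orders of $\chi_{18}$ along the four cusps of one factor are at least $2$, and their sum is $18-9=9$. The three finite cusps are permuted by symmetries such as $(\tau_1,\tau_2)\mapsto(\tau_1+1,\tau_2-1)$. So the orders are $2$ at $\mu_j^3=1$ and $3$ at $\mu_j=\infty$. By Kleiman's theorem, proposition \ref{crit} applies to general curves of tridegree $(1,1,1)$ and $(1,0,0)$. They have $\delta=12$ and $\delta=4$, and give $(r,g)=(0,14)$ and $(2,4)$.

Next take a general curve of tridegree $(1,1,1)$ through the point $\mu_1=\mu_2=\mu_3=1$, which is the cusp $\tau_1=\tau_2=\tau_3=0$. Away from this point Kleiman's theorem still applies. At this point the vanishing cycles are the $b_j$, and for $c=(b_1+b_2+b_3)/3$ we have
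$$\sum b_j\otimes b_j=\sum(b_j-c)\otimes(b_j-c)+3\,c\otimes c .$$
So we may take $\delta_t=6$. The roots $\zeta_j$ tend to $1,1,-2$. Exactly twelve factors of $\Pi$ vanish, each to order $1/2$, so $\ord\chi_{18}=6+6=12$. Thus $\delta=9+6$, and we get $(r,g)=(0,11)$.

\section{Surfaces of type $I$}\label{sI}

Let $X$ be of type $I$, and let $f:X'\to\pp^1$ be the induced fibration, of genus $5$. Under $\iota$ we have $f_*\omega_{X'/\pp^1}=U\oplus W$, where $U=V(2)$ is the invariant part and $W$ has rank $2$. Since $W$ is nef, $h^0(W(-2))=0$ and $h^1(W(-2))=q$, we have
$$W=\OO^q\oplus\OO(1)^{2-q}.$$
In particular $q\le2$.

\begin{prop}\label{q1}
There is no surface of type $I$ with $q=1$.
\end{prop}
\proof Multiplication of anti-invariant forms is a map $Q:\Sym^2W\to\Sym^2U$. We view it as a symmetric $2\times2$ matrix of conics, or as a form $Q(u,x)$ of bidegree $(2,2)$. Its determinant vanishes on $\Si'$. It is not identically zero, because the double cover of the general fibre is connected. Since $\Phi$ is a section of $\Sym^4U\otimes(\det U)^{-1}$, we can write
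$$\det Q=h\Phi,\qquad 0\ne h\in H^0(\det U\otimes(\det W)^{-2}).$$

Let $\Delta(u)$ be the determinant of the conic $Q(u,\cdot)$. It is a section of $\Sym^6W^\vee\otimes(\det U)^2$; it is the classical sextic of the Prym variety (cf.\ \cite{br}). Over a general point of $\pp^1$, the surface $Q(u,x)=0$ is a double plane branched along a smooth quartic. So it is a smooth conic bundle over $\pp^1_u$, and $\Delta$ has six distinct roots.

We claim that $h^2$ divides $\Delta$. Granting this, $\Delta/h^2$ is a section of $\Sym^6W^\vee\otimes(\det W)^4$. If $W=\OO\oplus\OO(1)$, its seven coefficients have degrees $4,3,\dots,-2$. The last two vanish, so $\Delta$ has a double root on every fibre, a contradiction.

The claim is local. Let $\OO_t$ be a local ring of $\pp^1$ and ${\cal R}=\OO_t[x_0,x_1,x_2]$. Let $\cal F$ be the anti-invariant part of the direct image of $\OO_{X'}$ on $\Si'$. It is a Cohen--Macaulay sheaf of rank $1$, and multiplication identifies it with its dual. Let ${\cal F}_0$ be its restriction to the closed fibre.

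As $R^1f_*\omega_{X'/\pp^1}=\OO$ is invariant, $H^1({\cal F}_0(1))=0$. Hence $H^1({\cal F}_0(k))=0$ for $k\ge1$ and, by duality, $H^0({\cal F}_0(k))=0$ for $k\le0$. Therefore ${\cal M}=\bigoplus_kH^0({\cal F}(k))$ commutes with base change, and it has projective dimension $1$ over $\cal R$. It has two minimal generators in degree $1$, and the others in degree $2$.

We now use the standard symmetric resolution (cf.\ \cite{cat,det}). Let $M_0$ be a minimal presentation matrix, and let $N$ be a symmetric matrix over $\cal R$ that lifts the products of the generators. Then $NM_0=\Phi C$, and $C$ is invertible because $\cal M$ is self-dual. So $M=M_0C^{-1}=\Phi N^{-1}$ is a symmetric presentation matrix:
$$M=\begin{pmatrix}A&B\\{}^tB&D\end{pmatrix}.$$
Here $A$ is a $2\times2$ matrix of conics, $B$ has linear entries, and $D$ has entries in $\OO_t$. The equalities that follow hold up to units.

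We have $\det M=\Phi$, and $Q$ is the upper left block of $N$. Jacobi's identity gives $\det Q=\Phi\det D$, so $h=\det D$. Moreover $Q$ is $h$ times the adjugate of $A'=A-BD^{-1}\,{}^tB$. Hence, for $\bar u=(u_2,-u_1)$, we have $Q(u,x)=h\,\bar uA'\,{}^t\bar u$. Now regard $\bar uA\,{}^t\bar u$ as a symmetric $3\times3$ matrix $A_u$, and $\bar uB$ as a matrix $B_u$ with $3$ rows. Then
$$\Delta=h^3\det(A_u-B_uD^{-1}\,{}^tB_u)=h^2\det\begin{pmatrix}A_u&B_u\\{}^tB_u&D\end{pmatrix},$$
which proves the claim. \qed

For $q=2$ we follow \cite[\S4]{mp}, with the changes needed when $K_X$ is not ample.

\begin{prop}\label{q2}
If $X$ is of type $I$ and $q=2$, then $X$ is as in theorem \ref{str}, ii).
\end{prop}
\proof Every fibre of $f$ generates the Albanese surface $A$. On the other hand, let $\ell$ be a line in a fibre of $\Si'$. It contains at most $4$ singular points of $\Si'$, because some partial derivative of $\Phi$ is nonzero on it. So its preimage in $X'$ is either a curve of geometric genus $\le1$ or a pair of rational curves. In particular {\em the preimage of $\ell$ does not generate $A$}.

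It follows that $X\to\pp^1$ has no multiple fibre. Indeed, the multiplicity would divide $4$, so the fibre would have the form $2D$, with $p_a(D)=3$. The kernel of the restriction $H^0(\omega_{2D})\to H^0(\omega_{2D}|_D)$ is $H^0(\omega_D)$, so its image has dimension at most $2$. Then the whole fibre would map to a line, which is impossible.

The Prym variety of the general fibre is a surface with an irreducible principal polarization. The Abel--Prym map identifies the general fibre of $\Si'$ with a plane section of its Kummer quartic $K\subset\pp^3$. The natural map from the Prym variety to $A$ is an isomorphism, since a nonzero torsion element of $\operatorname{Pic}^0(X)$ that is trivial on the general fibre would produce multiple fibres. (See \cite[\S4]{mp} for these three facts.) So we have a morphism $\Si'\to K$, which is given on the generic fibre by a linear embedding $\pp^2\to\pp^3$.

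Near any $t$, scale the matrix of this embedding so that it is regular and nonzero at $t$. Suppose that it has rank $\le2$ at $t$. The components of the fibre that are not in its kernel map into a line. They are therefore contracted, since $K$ contains no line. The kernel is at most a line, so the fibre does not generate $A$, a contradiction.

Hence $\pp(V)$ embeds in $\pp^3\times\pp^1$ as a divisor of some bidegree $(1,n)$, and $\Si'$ is its intersection with $K\times\pp^1$. Adjunction gives $p_g=4n-3$. The preimage of $\Si'$ in $A\times\pp^1$ is birational to $X$. \qed

\section{Surfaces of type $I\!I$}\label{sII}

Let $X$ be of type $I\!I$. Then $\C(X)=\C(\Si')(\sqrt c)$, where $c$ is a squarefree binary form of degree $2g+2$. As $X'\to\Si'$ is unramified in codimension $1$, the quartic $\Phi$ is a square at each zero of $c$. Set $r=q-g$.

\begin{prop}\label{bound}
We have $V=\OO(g-1)^r\oplus\OO(g)^{3-r}$, $p_g=3g+3-r$ and $1\le g\le14-5r$.
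\end{prop}
\proof Let $\omega$ be a local section of $V$ near a zero of $c$. The form $\omega/\sqrt c$ is regular on $X'$ only if the linear form $\omega$ vanishes on the conic $\sqrt\Phi=0$, that is, only if $c$ divides $\omega$. So the direct image of $\omega_X$ on $\pp^1$ is $V\oplus V(-g-1)$, and $f_*\omega_{X/B}$ is the pull-back of $V(1-g)$.

The summands of $V$ have degree $\le g$, because all $2$-forms are invariant. They have degree $\ge g-1$ by (B). Exactly $q-g$ of them have degree $g-1$. Finally $p_g\ge4$ gives $g\ge1$, and (\ref{b2}) gives $g\le14-5r$. \qed

Three cases remain to be excluded.

\begin{prop}\label{r2}
If $r=2$, then $g=2$ or $g=4$.
\end{prop}
\proof Let $F$ be a general fibre of $f:X\to B$. The kernel $\La$ of $H_1(F,\Z)\to H_1(X,{\bf Q})$ has rank $2$. It is the lattice of an elliptic curve $E\subset J(F)$, of some degree $d\ge2$, and it contains all vanishing cycles. Every fibre generates an abelian surface in the Albanese variety, so the geometric genera of its components add up to at least $2$.

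A fibre of $X'\to B$ is either a plane quartic, or it lies over a zero $t=0$ of $c$. In the second case write $\Phi=Q^2-tG$; then $X'$ is given by $Q=\sqrt t\,w$, $w^2=G$. By the bound on the genera, the fibre is therefore an integral quartic, an integral double cover of a smooth conic, or a union of two smooth elliptic curves. In all cases it is reduced, with planar singularities.

A singularity other than a node has a Milnor fibre of positive genus. This would give two classes in $\La$ with intersection number $1$, contradicting $d\ge2$. So $f$ is semistable. It has no separating nodes, because $\omega_{X/B}$ is relatively free.

Now $\chi_f=2$ and $K_f^2=2g+8$, so $f$ has $16-2g$ nodes. Each vanishing cycle is primitive in $\La$, so its transvection acts on $\La$ as the monodromy of a fibre $I_d$. The curves $E$ thus form a semistable elliptic fibration with Euler number $d(16-2g)$. Its Hodge bundle has degree $\chi_f=2$. So $d(8-g)=12$, and the claim follows since $1\le g\le4$. \qed

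\begin{prop}\label{r1}
The case $r=1$, $g=2$ does not occur.
\end{prop}
\proof Here $V=\OO(1)\oplus\OO(2)^2$ and $\deg c=6$. We have $\Phi=\sum_{k=0}^4a_kz^{4-k}$, where $a_k$ is a form of degree $k$ in $x,y$ and has degree $\le k+1$ in an affine coordinate $t$. We show that the general quartic is singular.

If $a_0=0$, then $a_1$ vanishes at the six zeros of $c$. So $a_1=0$, and the point $x=y=0$ is singular. Thus we may assume that $a_0=t$ and $c(\infty)\ne0$. Put
$$P=4ta_2-a_1^2,\qquad R_1=8t^2a_3-a_1P,\qquad R_2=64t^3a_4-P^2,$$
so that
\begin{equation}\label{sq}
64t^3\Phi=(8t^2z^2+4ta_1z+P)^2+8tR_1z+R_2 .
\end{equation}
Both $R_1$ and $R_2$ vanish wherever $\Phi$ is a square. So $R_1=c\rho_1$ and $R_2=c\rho_2$, where $\rho_1$ is independent of $t$ and $\deg_t\rho_2\le2$. Let $l$ be the value of $a_1$ at $t=0$.

Assume $l\ne0$. Then $c(0)\rho_1=l^3$, and in particular $c(0)\neq0$. Write $P=-l^2+tP_1+\cdots$. The coefficient of $t$ in $R_1=c\rho_1$ shows that $l$ divides $P_1$. So $l^2$ divides $P^2$ modulo $t^3$. Since $\rho_2\equiv-P^2/c$ modulo $t^3$ and $\deg_t\rho_2\le2$, $l^2$ divides $\rho_2$. By (\ref{sq}) the general quartic is singular.

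Assume $l=0$. Replacing $z$ by $z-a_1/4t$, we may take $a_1=0$. Then $8t^2a_3=c\rho_1$ forces $a_3=0$, because $c$ is squarefree. So
$$4t\Phi=(2tz^2+a_2)^2-\Psi,\qquad\Psi=a_2^2-4ta_4,$$
and it is enough to show that $\Psi$ has a multiple linear factor. Note that $\deg_t\Psi\le6$, and that $\Psi$ vanishes at the nonzero roots of $c$.

If $c(0)\ne0$, then $\Psi=c\,a_2(0)^2/c(0)$, and we are done. If $c(0)=0$, then $\Psi=(c/t)(\psi_0+t\psi_1)$, so it is enough to find a fixed multiple factor modulo $t^2$. In this case $a_2(0)z^2+a_4(0)$ is a square. Either $a_2(0)=0$ and $a_4(0)=m^2$, and then $\Psi\equiv-4tm^2$. Or $a_4(0)=0$ and $a_2(0)=m^2$, and then $\Psi\equiv a_2^2$ is divisible by $m^2$ modulo $t^2$. \qed

\section{The Veronese case and the case $p_g\le5$}\label{exc}

\begin{prop}\label{ver}
In the Veronese case $q=0$.
\end{prop}
\proof The divisor of (A) meets the negative section in a line, and it is smooth along this line. By lemma \ref{crep}, we get on $S$ a $(-2)$-curve $N$, disjoint from all other $(-2)$-curves, with
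$$K_S=2H+N,\qquad H^2=3,\qquad HN=1 .$$
The other $(-2)$-curves are orthogonal to $H$. The branch divisor has even degree on $H$, so it does not contain $N$. Thus $X$ has a morphism $\pi:X\to\pp^2$ of degree $6$ and two disjoint $(-2)$-curves $N_1,N_2$. Writing again $H=\pi^*\OO(1)$, we have
$$K_X=2H+N_1+N_2,\qquad\chi(\OO_X(H))=4-q .$$

Contract $N_1$ and $N_2$. The direct image of $\OO_X(H)$ is a reflexive sheaf with the same cohomology, and its reflexive square is the dualizing sheaf. By Serre duality $h^0(H)=h^2(H)$, and $H^1(H)$ carries a non-degenerate alternating form. So $q$ is even.

Assume $q\ge2$. Over a general line of $\pp^2$, the map $X\dashrightarrow S$ is a connected \'etale double cover of a trigonal curve of genus $6$. Construction (E), performed over $\pp^2$, gives a smooth surface $Y$ and a morphism $Y\to\pp^2$ of degree $4$. The preimage $C$ of a general line has genus $5$.

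The standard $3$-dimensional representation of $S_4$ is the non-trivial part of the permutation representation on four points. It is also the part of the permutation representation on the six pairs that is odd under complementation. Passing to the Galois closure, we see that the holomorphic forms of positive degree on $Y$ correspond to the anti-invariant ones on $X$. Hence $q(Y)=q$ and $p_g(Y)=0$, so $Y$ is ruled over a curve of genus $q$. The curve $C$ covers this curve with some degree $k$, and $k\ge2$ because $q\ne5$. Hurwitz's formula gives $8\ge k(2q-2)$, so $q=2$.

For $\xi\in\operatorname{Pic}^0(X)$ we have
$$h^2(H+\xi)=h^0(H+N_1+N_2-\xi)=h^0(H-\xi)=h^0(H+\xi).$$
The second equality holds because the $N_i$ are fixed components, and the third because $\iota^*\xi=-\xi$. As $\chi(H+\xi)=2$, there is a divisor $D_\xi\in|H+\xi|$. Since $|K_X|$ is free, $h^0(2H)\le6$. So $D_\xi+\iota D_\xi=\pi^*\Gamma_\xi$ for a conic $\Gamma_\xi$. Each conic arises from finitely many $\xi$, so the $\Gamma_\xi$ with $\xi\ne0$ form a family of dimension at least $2$.

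Let $\Gamma$ be a reduced component of $\Gamma_\xi$ that is not in the branch locus of $\pi$. Over its general point, $D_\xi$ picks one point in each of the three orbits of $\iota$. So $\Gamma$ is the birational image of a rational curve of $Y$. The rational curves of $Y$ lie in the fibres of the ruling, and the general fibre has degree $k\ge2$. Hence the smooth $\Gamma_\xi$ depend on at most one parameter, and only finitely many $\Gamma_\xi$ are pairs of distinct lines. If $\Gamma_\xi=2\ell$ and $\xi\ne0$, then $\pi^*\ell$ is not integral, so these conics also depend on at most one parameter. This is a contradiction. \qed

\begin{prop}\label{small}
If $p_g\le5$ and $q>0$, then $(p_g,q)=(5,2)$ or $(5,4)$.
\end{prop}
\proof We have $K_X^2=10$ or $16$. By (\ref{b2}), $q\ge4$ forces $(p_g,q)=(5,4)$. So assume $q\le3$.

Let $f:X\to B$ be a fibration of genus $\gamma$ over a curve of genus $b\ge1$. As $\iota=-1$ on $1$-forms, $\iota$ preserves $f$ and acts non-trivially on $B$, with rational quotient. So $\phi$ is birational on the general fibre, which is therefore not hyperelliptic. If $b\ge2$, then (B) gives $b=2$, $\gamma=3$, $K_X^2=16$ and $\chi(\OO_X)=2$, that is $q=4$. So $X$ has no fibration with $b\ge2$.

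\smallskip
{\em The case $q=1$.} The Albanese fibration has $K_f^2/\chi_f=5/2$ or $16/5$. By (B), $\gamma=3$. So $X$ is of type $I\!I$ with $g=1$ and $r=0$, and $p_g=6$ by proposition \ref{bound}. This is a contradiction.

\smallskip
{\em The case $q=2$.} The Albanese map is surjective, so (C) excludes $p_g=4$.

\smallskip
{\em The case $q=3$.} The image of the Albanese map $\alpha:X\to A$ is a surface of general type, since otherwise it would map onto a curve of genus $\ge2$. Let $Y$ be its minimal model. We first show that $\alpha$ is birational onto its image.

By (C), $K_Y^2\ge6$ and $K_Y^2>4\chi(\OO_Y)$. Also $K_X^2\ge(\deg\alpha)K_Y^2$. So if $\deg\alpha>1$, then $\deg\alpha=2$, $K_X^2=16$ and $\chi(\OO_Y)=1$. Let $R$ be the fixed curve of the involution of $\alpha$, and $k$ the number of its isolated fixed points. The holomorphic Lefschetz formula gives
$$k-K_XR=4(2\chi(\OO_Y)-\chi(\OO_X))=-4,$$
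so $K_X(K_X-R)\le12$. But the nef part of $K_X-R$ has square $2K_Y^2\ge12$, and the index theorem gives $K_X(K_X-R)\ge\sqrt{16\cdot12}>12$. Hence $\deg\alpha=1$.

We now count moduli. By Riemann--Roch and the Lefschetz formula, the invariant parts of the cohomology of $T_X$ satisfy
$$h^1(T_X)^+-h^2(T_X)^+=\tfrac12\big(10\chi(\OO_X)-2K_X^2+\nu/2\big)=20-4q=8 .$$
So the deformation space of $(X,\iota)$ has dimension at least $8$. Small deformations of $(X,\iota)$ still satisfy assumption \ref{ass}, so their Albanese maps are birational. Polarized abelian threefolds have $6$ moduli. Hence there is a $2$-dimensional subfamily with constant Albanese variety, which we still call $A$.

The Albanese images in this subfamily, together with their translates, form a $5$-dimensional family of divisors of $A$. Replace $X$ by a general member. Each nonzero tangent vector to the family gives a section of the normal sheaf of $\alpha$ that is not a torsion section (as in \cite{ac}). Modulo torsion this sheaf is ${\cal I}\omega_X$, where $\cal I$ is the base ideal of $\bigwedge^2H^0(\Omega^1_X)$. So $h^0({\cal I}\omega_X)\ge5$.

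Therefore $p_g=5$ and, since $|K_X|$ is free, ${\cal I}=\OO_X$. The exact sequence $0\to T_X\to\OO_X^3\to\omega_X\to0$ now gives $c_2(X)=K_X^2=16$. But $c_2(X)=20$ by Noether's formula. \qed

\noindent{\bf Proof of theorems \ref{geo} and \ref{str}:} Part i) of theorem \ref{str} follows from propositions \ref{fib}, \ref{ver} and \ref{small}. Part ii) follows from propositions \ref{q1} and \ref{q2}. Part iii) follows from propositions \ref{bound}, \ref{r2} and \ref{r1}, together with examples 4, 5, 6 and section \ref{app}.

This proves that the conditions of theorem \ref{geo} are necessary, and that c), d), $(7,4)$ and $(13,6)$ occur. Case a) is example 1. Case b) is Beauville's series \cite[\S3, example 4]{mp}. Finally, the general Schoen surface has $K^2=16$, $p_g=5$, $q=4$, and its canonical map has degree $2$ onto a nodal complete intersection of a quadric and a quartic \cite{cmr}. \qed

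\section{Appendix: a computation with theta constants}\label{app}

We construct a surface with $r=0$ and $g=13$ from the threefolds $J_4$ of example 6. Let $\theta_2,\theta_3,\theta_4$ be Jacobi's theta constants.

The function $u=\theta_2(2\tau)/\theta_3(2\tau)$ is a coordinate on $X(4)$. Its square $w$ is a coordinate on the modular curve of the group generated by $\Gamma(4)$ and $\tau\mapsto\tau+2$. The universal elliptic curve over the $w$-line has Hodge bundle $\OO(1)$, fibres $I_2$ at $w=0,\infty$, and fibres $I_4$ at $w=\pm1$. Modulo $2$, the vanishing cycle is $a$ at $w=0,\infty$ and $b$ at $w=1$.

On $\pp^2$ put $w_1=y_2/y_3$, $w_2=y_3/y_1$, $w_3=y_1/y_2$. Choose $\tau_1,\tau_2,\tau_3$ so that
$$u_j^2=w_j,\qquad u_1u_2u_3=-1 .$$
Two choices differ by $\Gamma(4)^3$ and by adding $2$ to two of the $\tau_j$. These operations preserve $\tilde\La$, so $J_4$ is well defined. We restrict it to a general line $\ell$ through $o=(1:1:1)$. The Hodge bundle is $\OO(1)^3$. The degenerations are as follows, where $e_j$ is the vanishing cycle of $E_j$.
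\begin{itemize}
\item At the three points where some $w_j=-1$, the monodromy is $\tv_{e_j}$.
\item At the three points where some $y_i=0$, two curves $E_j,E_k$ have fibres $I_2$. The monodromy is the product of the transvections along the two vectors $(e_j\pm e_k)/2\in\tilde\La$.
\item At $o$ the monodromy is $\tv_{e_1}\tv_{e_2}\tv_{e_3}$. This is the product of the transvections along the four vectors $(e_1\pm e_2\pm e_3)/2\in\tilde\La$.
\end{itemize}
So $\delta=3+6+4=13$.

We check that $\chi_{18}\not\equiv0$ on $\ell$. For very general $\tau_j$ as above, the $E_j$ are not isogenous to each other and have degree $4$, so $J_4$ is not a product. Suppose that it were always hyperelliptic. Then the conic $d\chi_{18}$ would come from a unique even theta constant, vanishing identically on our surface, and its characteristic would be fixed by the monodromy. The corresponding quadratic form $\kappa$ on $\tilde\La/2\tilde\La$ would then equal $1$ on $e_1$, $e_2$, $e_3$ at the points $w_j=-1$. These cycles are congruent to $a_j+b_j$ modulo $2$. The $a_j$ and $b_j$ are pairwise orthogonal modulo $2$, with $a_1\equiv a_2\equiv a_3$ and $b_1+b_2+b_3\equiv0$ modulo $2\tilde\La$; hence $\kappa(a_1)=1$. At a point $y_i=0$, the two vectors $(e_j\pm e_k)/2$ are orthogonal and independent modulo $2$. Invariance would give $\kappa=1$ on both, hence $\kappa=0$ on their sum, which is congruent to $a_1$. This is a contradiction.

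So $\chi_{18}$ has $54$ zeros on $\ell$, and by lemma \ref{nodes} it has order at least $2\delta_t$ at each degenerate fibre. If we find $54-26=28$ distinct zeros elsewhere, then condition iii) of proposition \ref{crit} holds, and $g=26-13=13$.

For $k\in\frac12\Z$ set $\vartheta_k^\pm=\sum_n(\pm1)^n\exp(\pi i\tau(k+4n)^2/4)$. Divide these series by $\theta_3(2\tau)$, and write
$$A=\vartheta_0^+,\quad B=\vartheta_1^+,\quad C=\vartheta_2^+,\quad A'=\vartheta_0^-,\quad B'=\vartheta_1^-,\quad\rho=\vartheta^+_{3/2}/\vartheta^+_{1/2}.$$
With $c=\theta_4(2\tau)^2/\theta_3(2\tau)^2$, the duplication formulas give
\begin{gather*}
c^2=1-w^2,\qquad 2A^2=1+c,\qquad 2C^2=1-c,\qquad 2AC=w,\\
2B^2=u,\qquad 2B'^2=uA'^2,\qquad \rho+\rho^{-1}=2/u .
\end{gather*}
For a given $u$, both signs of $c$ and both values $\rho^{\pm1}$ occur. We obtain even theta constants of $J_4$ from (\ref{theta}) at $z=0$ by inserting a character $M\to\{\pm1\}$, or by translating $M$ by a vector of $\frac12M$. Put $\sigma_1=\sum w_j^2$ and $\sigma_2=\sum w_j^{-2}$.

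\smallskip
1) The characters $(\pm1)^{m_1}$ give $A_1A_2A_3+C_1C_2C_3\pm2B_1B_2B_3$. Since $u_1u_2u_3=-1$, the product of these two constants is $\frac14(4+c_1c_2+c_1c_3+c_2c_3)$. Multiplying over the choices of signs of the $c_j$, we find that $\chi_{18}$ vanishes on the curve
$$(\sigma_2-3)^2+32(\sigma_1+5)=0 .$$
This curve has degree $12$ and does not contain $o$. It is reduced, because the finite map $(\sigma_1,\sigma_2)$ from the torus $y_1y_2y_3\neq0$ is branched only over an irreducible quartic, the discriminant of $x^3-\sigma_1x^2+\sigma_2x-1$.

2) The characters $(\pm1)^{m_1}(-1)^{(m_2-m_3)/4}$ give $A_1A_2'A_3'\pm2B_1B_2'B_3'$. The product of these is $\frac12(A_2'A_3')^2(2+c_1)$. Permuting the indices, we find that $\chi_{18}$ vanishes on the six lines $w_j^2=-3$. None of them contains $o$.

3) Translation by $\frac12(1,1,1)$ gives a multiple of $1+\rho_1\rho_2\rho_3$. Multiplying over the choices $\rho_j^{\pm1}$ gives the equation $\sum u_j^{-2}+2/(u_1u_2u_3)=1$. So $\chi_{18}$ vanishes on
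$$w_1^{-1}+w_2^{-1}+w_3^{-1}=3,$$
an irreducible cubic with a node at $o$. The symmetry $(\tau_j,\tau_k)\mapsto(\tau_j+1,\tau_k-1)$ preserves $J_4$ and $u_1u_2u_3$, and it changes the signs of $w_j$ and $w_k$. This gives three more cubics, none of which contains $o$.

\smallskip
In the $(\sigma_1,\sigma_2)$-plane, the curves in 2) map to a line, and those in 3) map to the parabola $4(\sigma_1+6)=(9-\sigma_2)^2$. So the curves in 1), 2) and 3) have no common component. None of them contains a line $y_j=0$ or $w_j=\pm1$. A general line through $o$ therefore meets them in $12+6+1+9=28$ distinct points away from the degenerate fibres, as required.

\end{document}
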